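\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title{Symmetry breaking without a thermal singularity in the confining phase of the 3D gauge Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations by Grady indicate that a two-replica overlap on one layer of the 3D gauge Ising model orders inside the confining phase. He interpreted this as a new thermal transition, dual to boundary percolation in the Ising model. We prove that the overlap transition exists for every choice of anisotropy, and locate it within a factor of four. For the isotropic model it lies between the Onsager coupling and the deconfinement coupling $\beta_c$. It is the first of a sequence of transitions, indexed by layer thickness, which converges to $\beta_c$. We prove that the transition lies strictly inside the confining phase in two cases: for the original overlap at anisotropy ratio 11 or more, and in the isotropic model when the replica is resampled in blocks of side 5 or more. The isotropic confining phase therefore contains infinitely many symmetry-breaking transitions. By a theorem of Ott, none has an energy singularity. For large anisotropy or large blocks the transition is also separated from boundary percolation. Strict separation from $\beta_c$ for the original overlap in the isotropic model remains open.
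\end{abstract}

\section{Introduction}
The ordered phase of the 3D Ising model is dual to the confining phase of the 3D gauge Ising model \cite{wegner}. Grady \cite{grady} reported three numerical signs of a further transition within this phase. Domain boundaries stop percolating at Ising coupling $\kappa\simeq0.248$, which is dual to gauge coupling $\beta\simeq0.707$. A spin-glass overlap in the gauge theory becomes non-zero at $\beta\simeq0.717$, below the deconfinement point $\beta_c\simeq0.761$. Finally, the third energy cumulant can be fitted by a weak singularity. The overlap is central to his argument, because it breaks an exact symmetry and this is taken to imply a singular energy. However, Ott \cite{ott} has proved that the Ising free energy is analytic throughout the ordered phase, and D'Alimonte and Gassmann \cite{dg} have done the same for the magnetization. These theorems do not cover the overlap, which is not a local observable of one configuration. We know of no earlier rigorous treatment of it.

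Here we prove that the overlap transition exists, that it can lie strictly inside the confining phase, and that it need not be accompanied by boundary percolation or an energy singularity. Strictness is proved for Grady's own order parameter with anisotropic couplings, and for a block version of it with isotropic couplings. For his order parameter with isotropic couplings we prove only the non-strict bound by $\beta_c$.

Symmetry breaking without a thermal singularity has been seen numerically in gauge-Higgs models \cite{goz}. Related inference and decoding transitions in $\Z_2$ gauge theories are studied in \cite{liu,nj,stahl}. If the horizontal plaquette coupling is switched off, a layer of the infinite system becomes the $\pm J$ model on the Nishimori line \cite{nishimori}. Order in that model follows from a Peierls argument such as the one in \cite{dklp}; see \cite{cf} for the mapping with correlated noise. Our contour bound extends that argument. The difficulty is that the disorder is generated by the gauge theory itself and may have critical correlations.

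We begin with a criterion for the absence of boundary percolation. We then turn to the gauge theory, where the main theorem is stated and proved. Last, we draw the consequences for energy moments. No simulations are used.

\section{Boundary percolation}
Consider the Ising model on $\Z^3$ with coupling $\kappa_i>0$ on bonds in direction $i$. The plaquettes dual to unsatisfied bonds form the domain boundary. As in \cite{grady}, two of them are adjacent if they share a dual link, and boundary percolation means that there is an infinite cluster. All distances below are in the maximum norm.

We use the Griffiths--Ginibre inequalities \cite{ginibre} for $\pm1$ variables with multi-spin couplings. If all couplings are non-negative, the expectation of any product of variables is non-negative and non-decreasing in the couplings. With couplings of either sign, its modulus is at most the value obtained by replacing each coupling by its modulus.

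\begin{proposition}\label{noperc}
If $e^{-2\kappa_2}\le1/10$ and $e^{-2\kappa_3}\le1/10$, the plus state has no boundary percolation, whatever the value of $\kappa_1$.
\end{proposition}

\begin{proof}
Work in a finite box with plus boundary conditions, and let $D$ be a set of bonds. If the couplings on $D$ are removed, it is at least as likely that all bonds of $D$ are satisfied as that all are unsatisfied. This follows by expanding $\prod_{uv\in D}(1\pm\sigma_u\sigma_v)$ and using the Griffiths inequality. Restoring the couplings gives
\begin{equation}\label{unsat}
\PP(\text{all bonds of $D$ are unsatisfied})\le\prod_{e\in D}e^{-2\kappa_e}.
\end{equation}

The minus sites next to two adjacent boundary plaquettes are at distance at most one. It therefore suffices to bound the probability that a path of minus sites, with steps of distance one, joins the origin to distance $R$.

Divide the minus sites into nearest-neighbor clusters within each 2-3 plane. The path yields a chain of distinct planar clusters, with consecutive ones at distance one. Their outer boundaries are simple planar dual circuits of total length at least $R$. They are edge-disjoint, since an unsatisfied bond has only one minus end. By (\ref{unsat}), a given chain of circuits of total length $\ell$ has probability at most $10^{-\ell}\le1.2^{-R}\,0.12^{\ell}$.

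At most $(\ell/2)3^{\ell-1}$ circuits of length $\ell$ surround a given site, and each encloses at most $\ell^2/16$ sites. The next circuit must surround one of the 26 neighbors of an enclosed site. So the sum of $0.12^{\rm length}$ over chains of $j$ circuits is at most $\theta^j$, where
\[
\theta=\frac{26}{96}\sum_{\ell=4,6,\dots}\ell^3\,0.36^{\ell}<\frac{26}{96}\cdot2<1 .
\]
The probability of the path is at most $1.2^{-R}\theta/(1-\theta)$, uniformly in the box.
\end{proof}

\section{Dual order parameter}
Place variables $U=\pm1$ on the links of the periodic lattice $(\Z/L)^3$, with probability
\begin{equation}
\PP(U)=Z^{-1}\exp\Big(\sum_p\beta_pU_p\Big).
\end{equation}
Here $U_p$ is the product around the plaquette $p$, and $\beta_p=\beta_i>0$ when $p$ is normal to direction $i$. The dual Ising couplings are given by $e^{-2\kappa_i}=\tanh\beta_i$. We call the gauge model \emph{confining} if the dual model has positive spontaneous magnetization. We call it \emph{deconfined} if the dual model is strictly above its critical temperature. For equal couplings these conditions are $\beta<\beta_c$ and $\beta>\beta_c$. Direction 3 is called vertical.

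A replica is specified by a group $H$ of link flips. Given $U$, draw $U'$ from $\PP$ conditioned on the $H$-orbit of $U$. Write $\langle\cdot\rangle_H$ for this conditional expectation. We use three choices.
\begin{itemize}
\item \emph{Grady's replica.} Let $s_a$, for $a\in(\Z/L)^2$, be the vertical link above $a$ between heights 0 and 1. The group $H$ consists of all flips of these links. With the horizontal links fixed, different layers are independent, so this is the one-layer law used in \cite{grady}.
\item \emph{The $n$-block replica.} Take $L$ divisible by $n$ and tile the same layer by $n\times n$ blocks. The group is generated by the flips of whole blocks.
\item \emph{The $k$-slab replica.} The group consists of all flips of links whose midpoints have height strictly between $0$ and $k$. Now $s_a$ is the product of the $k$ vertical links above $a$ in this slab.
\end{itemize}
Both $n=1$ and $k=1$ give Grady's replica. In each case put
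\begin{equation}
q_a=s_as'_a,\qquad q=L^{-2}\sum_aq_a,\qquad
Q(a,b)=\E[q_aq_b]=\E\big[\langle s_as_b\rangle_H^2\big]\ge0 .
\end{equation}
We say there is \emph{overlap order} if $\liminf_{L\to\infty}\E q^2>0$. Grady measures $M=\E\sqrt{|q|}$, which gives the same notion because $\E q^2\le M\le(\E q^2)^{1/4}$. Reversing all vertical links of the first layer in one replica preserves the joint law and reverses $q$. Overlap order is the spontaneous breaking of this symmetry. We say the overlap \emph{decays} if $Q(a,b)\le Ce^{-c|a-b|}$ for all large $L$, which excludes order. Constants $C,c>0$ never depend on $L$, $a$ or $b$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] For every $\beta_3$, the $n$-block replica has overlap order if
\begin{equation}\label{order}
(\cosh^n\beta_1-1)(\cosh^n\beta_2-1)>4,
\end{equation}
and its overlap decays if
\begin{equation}\label{disorder}
\sinh(2n\beta_1)\sinh(2n\beta_2)<1 .
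\end{equation}
\item[(b)] For every $k$ and every anisotropy, the $k$-slab replica has overlap order throughout the deconfined phase.
\item[(c)] In the isotropic model, for each $\beta<\beta_c$ there is a $k_0$ such that the $k$-slab overlap decays for all $k\ge k_0$ and all couplings in $(0,\beta]$.
\end{enumerate}
\end{theorem}

Before the proof we locate the transitions. On a ray of couplings $\beta\cdot(\lambda_1,\lambda_2,\lambda_3)$, define the \emph{transition point} as the infimum of those $\beta$ with overlap order. When it is positive and finite, $\liminf\E q^2$ is non-analytic there. Indeed, it vanishes on the left but not on any full neighborhood. Let $\beta_O=\frac12\ln(1+\sqrt2)=0.4406\ldots$ be the Onsager coupling.

\begin{corollary}\label{aniso}
On every ray, Grady's replica has a transition point $\beta_*$ with
\[
\beta_0\le\beta_*\le4\beta_0,\qquad\text{where}\quad
\sinh(2\lambda_1\beta_0)\sinh(2\lambda_2\beta_0)=1 .
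\]
On the ray $(\lambda\beta,\beta,\beta)$ with $\lambda\ge11$, this point is strictly inside the confining phase. If $\lambda\ge80$, the dual model has no boundary percolation in a neighborhood of it.
\end{corollary}

\begin{proof}
For $n=1$, condition (\ref{order}) reads $\sinh(\beta_1/2)\sinh(\beta_2/2)>1$. Together with (\ref{disorder}) this gives the bounds.

On the stated ray, the dual 2-3 planes are magnetized on their own when $\beta<\beta_O$ \cite{onsager}. By the Griffiths inequality the gauge model is then confining. For $\lambda\ge11$ we have $\beta_*\le0.42<\beta_O$, since $\sinh2.31\,\sinh0.21>1.05$. For $\lambda\ge80$ we have $\beta_*\le0.095$, since $\sinh3.8\,\sinh0.0475>1.06$. Proposition~\ref{noperc} applies for all $\beta\le0.1$, because $e^{-2\kappa}=\tanh\beta\le\beta$.
\end{proof}

\begin{corollary}\label{iso}
In the isotropic model the slab transition points satisfy
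\begin{equation}\label{slabs}
\beta_O\le\beta_*=\beta^{\rm slab}_1\le\beta^{\rm slab}_2\le\cdots\le\beta_c,
\qquad\lim_{k\to\infty}\beta^{\rm slab}_k=\beta_c .
\end{equation}
The block transition points satisfy
\begin{equation}\label{blocks}
\beta_O/n\le\beta^{\rm block}_n\le\operatorname{arccosh}(3^{1/n}).
\end{equation}
They take infinitely many values, and lie strictly inside the confining phase for $n\ge5$. For $n\ge250$ there is no boundary percolation near the dual coupling.
\end{corollary}

\begin{proof}
The products $s_as_b$ for thicknesses $k$ and $k+1$ differ by a sign that is constant on orbits of the smaller group. Jensen's inequality then shows that $Q(a,b)$ is non-increasing in $k$. The rest of (\ref{slabs}) and (\ref{blocks}) follows from Theorem~\ref{main}. The block transition points are positive and tend to zero, so infinitely many are distinct.

The infrared bound \cite{fss} gives
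\[
\kappa_c\le\int_{[-\pi,\pi]^3}\frac{d^3p}{(2\pi)^3}\,
\frac1{2\sum_i(1-\cos p_i)}=0.2527\ldots
\]
The coupling $\beta=\ln2$ is dual to $\kappa=\frac12\ln\frac53=0.2554\ldots$, so $\ln2<\beta_c$. Since $\cosh^5(\ln2)=(5/4)^5>3$, we get $\beta^{\rm block}_n<\ln2$ for $n\ge5$. Finally $\cosh^{250}(0.1)>3$, so Proposition~\ref{noperc} gives the last assertion.
\end{proof}

We now prove Theorem~\ref{main}. Throughout, $\chi=s_as_b$ and $L$ is large.

\begin{proof}[Proof of (a)]
The blocks form a periodic square lattice of side $L'=L/n$. Each of its bonds corresponds to the $n$ vertical plaquettes between two neighboring blocks. On a fixed orbit, the block signs form a 2D Ising model with couplings of modulus at most $n\beta_1$ in one direction and $n\beta_2$ in the other. So $|\langle\chi\rangle_H|$ is at most the correlation of the ferromagnet with these couplings. Under (\ref{disorder}) that ferromagnet is above its critical temperature \cite{onsager}. Above the critical temperature, Ising correlations decay exponentially in any dimension \cite{abf}, and the Simon--Lieb inequality \cite{sl} makes this uniform on large tori. This proves decay.

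Now assume (\ref{order}). We first prove order for a replica which is constrained near $a$ and $b$, and then remove the constraint.

\emph{Step 1: the probability of a contour.} Take squares of $R\times R$ blocks containing $a$ and $b$. Here $R$ is a constant fixed below, and $a,b$ are far enough apart for the squares to be disjoint. Let $B$ be the set of bonds inside the two squares. Let $G\subset H$ be the subgroup of flips that are constant on each square. In Steps 1 and 2 the replica is generated by $G$, so the overlap is constant on each square.

Let $V$ be a set of blocks whose bond boundary $D$ is disjoint from $B$. Flipping $V$ is an element of $G$. It multiplies the weight of $U$ by $v(U)^2$, where
\[
v(U)=\exp\Big(-\sum_{p\in D}\beta_pU_p\Big)
\]
and the sum runs over the plaquettes of the bonds in $D$. The flip permutes each orbit, so $\langle v^2\rangle_G=1$ and hence $\langle v\rangle_G\le1$. If the overlap changes sign across every bond of $D$, then $v(U)v(U')=1$. The two replicas are independent given the orbit, so
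\begin{equation}\label{contour}
\PP(\text{the overlap changes sign across all of }D)
\le\E\langle v\rangle_G^2\le\E v\le\prod_{p\in D}\frac1{\cosh\beta_p}.
\end{equation}
To see the last inequality, let $\E_0$ refer to the gauge model with $\beta_p=0$ on $D$. By the Griffiths inequality,
\[
\frac1{\E v}=\E_0\prod_{p\in D}(\cosh\beta_p+U_p\sinh\beta_p)
\ge\prod_{p\in D}\cosh\beta_p .
\]
No decay of correlations in the gauge theory is needed here.

\emph{Step 2: the sum over contours.} If $q_a\ne q_b$, the bonds across which the overlap changes sign contain a minimal set $D$ separating the two blocks. This set avoids $B$ and is a minimal non-empty cut. On the dual of the block torus, cuts are exactly the even subgraphs with zero homology class in $\Z_2^2$.

Split $D$ into edge-disjoint simple cycles. Among any three cycles, some non-empty subfamily has zero total class. By minimality there are therefore at most three cycles. A cycle shorter than $L'$ is contractible, and so must be all of $D$. This leaves two cases:
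\begin{itemize}
\item $D$ is one cycle of length $\ell<L'$ surrounding one of the squares, so that $\ell\ge R$;
\item $D$ consists of at most three cycles, each of length at least $L'$.
\end{itemize}

By (\ref{contour}), a dual step in direction $i$ has weight $z_i=\cosh^{-n}\beta_i$. Non-backtracking walks of length $\ell$ from a given vertex have total weight at most $C\rho^\ell$, where $\rho$ is the largest eigenvalue of
\[
\begin{pmatrix}z_1&2z_2\\2z_1&z_2\end{pmatrix}.
\]
We have $\rho<1$ exactly when $(1-z_1)(1-z_2)>4z_1z_2$, which is (\ref{order}). Hence
\[
\PP(q_a\ne q_b)\le C\sum_{\ell\ge R}\ell^2\rho^\ell
+\sum_{j=1}^3\big(CL'^2\rho^{L'}\big)^j ,
\]
with $C$ independent of $R$. Fix $R$ so that the right side is at most $1/4$ for all large $L$. Then
\begin{equation}\label{constrained}
\E|\langle\chi\rangle_G|\ge\E\langle\chi\rangle_G^2\ge\tfrac12 .
\end{equation}

\emph{Step 3: removing the constraint.} Choose one plaquette from each bond of $B$, and let $\mathcal B$ be the resulting set. Its size $N$ depends only on $R$. A $G$-orbit is specified by an $H$-orbit together with the values of $U_p$ for $p\in\mathcal B$. Thus
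\begin{equation}\label{split}
\E|\langle\chi\rangle_G|=\sum_{u\in\{\pm1\}^{\mathcal B}}
\E\Big|\Big\langle\chi\prod_{p\in\mathcal B}\mathbf 1\{U_p=u_p\}\Big\rangle_H\Big| .
\end{equation}
Each indicator is an affine function of $e^{-2\beta_pU_p}$. So the right side is at most a constant times the largest of the numbers $\E|\langle\chi w_A\rangle_H|$, where
\[
w_A=\prod_{p\in A}e^{-2\beta_pU_p},\qquad A\subset\mathcal B .
\]

Let $T_A$ flip the upper horizontal link of every $p\in A$. This map preserves $\chi$ and permutes the $H$-orbits. Inside the layer it reverses exactly the plaquettes of $A$. It also reverses at most $3N$ plaquettes outside the layer, and these are constant on each orbit $O$. For $U\in O$ we therefore have
\[
\PP(T_AU)=c_A(O)\,w_A(U)\,\PP(U),\qquad c_A(O)\ge e^{-6N\bar\beta},
\]
where $\bar\beta=\max_i\beta_i$. It follows that
\[
\E|\langle\chi w_A\rangle_H|
=\sum_O\frac1{c_A(O)}\Big|\sum_{U\in T_AO}\PP(U)\chi(U)\Big|
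\le e^{6N\bar\beta}\,\E|\langle\chi\rangle_H| .
\]
With (\ref{constrained}) and (\ref{split}) this gives $Q(a,b)\ge(\E|\langle\chi\rangle_H|)^2\ge c$ whenever $|a-b|$ exceeds a constant. Summing over $a$ and $b$ proves overlap order.
\end{proof}

The other two parts use flux loops. Let $\eta$ be the set of dual edges crossing plaquettes with $U_p=-1$. Its weight is $\prod_{e\in\eta}x_e$ with $x_e=e^{-2\beta_p}=\tanh\kappa_e$. It ranges over the even subgraphs of the dual torus with zero homology class mod 2. Let $\zeta$ contain each dual edge with probability $x_e$, independently of the other edges and of $U$. Put $\omega=\eta\cup\zeta$.

Let $\PP'$ be the law of $(\eta,\omega)$ when the homology condition is dropped. A pair $\eta\subset\omega$ has weight
\begin{equation}\label{joint}
\prod_{e\in\omega}x_e\prod_{e\notin\omega}(1-x_e),
\end{equation}
which does not depend on $\eta$. So under $\PP'$, given $\omega$, the set $\eta$ is a uniform even subgraph of $\omega$. Counting these subgraphs shows that $\omega$ has the random-cluster law $\phi$ of the dual Ising model, with edge parameters $1-e^{-2\kappa_e}$. This is the coupling of Grimmett and Janson \cite{gj}. We use the FKG inequality for $\phi$, its monotonicity in the couplings, its domain Markov property, and the identity $\phi(u\leftrightarrow v)=\langle\sigma_u\sigma_v\rangle$ \cite{grimmett}.

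The gauge theory is recovered by conditioning $\PP'$ on the event $\mathcal N$ that $\eta$ has zero class. Given $\omega$, the class is uniform on a subgroup of $\Z_2^3$. Hence $\PP'(\mathcal N)\ge1/8$.

To prove (b) we predict $\chi$ from the flux outside the slab. The link between Wilson loops and linking cycles goes back to \cite{accfr}; see also \cite{aizenman}. Filling in small loops to recover a spin variable is an idea used in \cite{ssn}.

\begin{proof}[Proof of (b)]
By \cite{abf,sl}, the $\phi$-probability that the cluster of a given vertex reaches distance $r$ is at most $Ce^{-cr}$. In particular $\PP'(\mathcal N)\to1$ as $L\to\infty$.

Let $\Pi$ be the subgraph of the dual lattice induced by the vertices at heights $\frac12,\dots,k-\frac12$. Flips in $H$ change $\eta$ only on edges of $\Pi$. Choose a simple horizontal path $\gamma$ from $a$ to $b$. Let $\Sigma$ be the set of edges dual to the vertical plaquettes over $\gamma$, at all heights. These plaquettes form a cylinder whose boundary consists of the vertical lines through $a$ and $b$. Multiplying the plaquettes of the cylinder that lie in the slab gives
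\[
\chi=J\,(-1)^{|\eta\cap\Sigma\cap\Pi|},
\]
where $J$ is the product of the links along $\gamma$ at heights $0$ and $k$.

Let $K$ be the union of the $\omega$-clusters that meet $\Pi$. The edge set $K\setminus\Pi$ is determined by $\omega\setminus\Pi$, because a path to $\Pi$ can be stopped when it first arrives. Therefore
\[
Y=J\,(-1)^{|\eta\cap\Sigma\cap(K\setminus\Pi)|}
\]
is a function of $\zeta$ and the orbit of $U$. Since $\zeta$ is independent of $U$,
\begin{equation}\label{predict}
\sqrt{Q(a,b)}\ge\E[\langle\chi\rangle_HY]=\E[\chi Y]
=\E\,(-1)^{|\eta\cap\Sigma\cap K|}.
\end{equation}
Replacing $\PP$ by $\PP'$ changes the last expression by $o(1)$, uniformly in $a$ and $b$. Under $\PP'$, given $\omega$, the set $\eta\cap K$ is uniform on the group of even subgraphs of $K$. The sign in (\ref{predict}) is a character of this group. Its mean is one if every cycle of $K$ meets $\Sigma$ evenly, and zero otherwise. It remains to bound the probability of the first case from below.

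For a vertex $v$ of $\Pi$ and $y\in\{a,b\}$, let $d_y(v)\in[\frac12,\frac L2]$ be the distance from $v$ to the vertical line through $y$. Let $F_{v,y}$ be the event that all vertices in the cluster of $v$ are at distance less than $d_y(v)/2$ from $v$.

Suppose that all these events hold. Then each cycle of $K$ lies in a cube which does not wrap around the torus and which avoids both lines. The cycle is a mod 2 sum of boundaries of dual faces in that cube. The boundary of a dual face meets $\Sigma$ oddly only if the link piercing the face lies on the boundary of the cylinder. So the cycle meets $\Sigma$ evenly.

The events $F_{v,y}$ are decreasing, and each holds when $v$ is isolated. By the FKG inequality their intersection has probability at least
\[
\prod_{y\in\{a,b\}}\ \prod_{v\in\Pi}
\max\Big\{e^{-4(\kappa_1+\kappa_2+\kappa_3)},\ 1-Ce^{-cd_y(v)}\Big\}.
\]
At most $Ck(j+1)$ vertices have $d_y(v)=j+\frac12$, so this product is bounded below uniformly in $L$, $a$ and $b$. By (\ref{predict}), so is $Q(a,b)$ for large $L$.
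\end{proof}

\begin{proof}[Proof of (c)]
Let $r=|a-b|/4$, and let $\Lambda$ be the part of $\Pi$ within distance $2r$ of the vertical line through $a$. Let $W$ be the event that $\omega\cap\Lambda$ contains an even subgraph with odd winding number about this line.

On $W$, choose such a subgraph $\Gamma$ as a function of $\omega$. Since $\Lambda$ is a rectangular box, $\Gamma$ is the mod 2 boundary of a set of dual faces in $\Lambda$. Flip the links that pierce these faces. This flip belongs to $H$. It changes an odd number of links above $a$ and none above $b$, so it reverses $\chi$. It replaces $\eta$ by $\eta\,\triangle\,\Gamma\subset\omega$, so by (\ref{joint}) it preserves the law of $U$ given $\omega$. On $W$, the mean of $\chi$ given $\omega$ and the orbit is therefore zero. Jensen's inequality gives
\begin{equation}\label{wind}
Q(a,b)\le\PP(W^c)\le8\,\phi(W^c).
\end{equation}
The event $W$ is increasing, and $\kappa$ increases as $\beta$ decreases. So it suffices to bound $\phi(W^c)$ at the given $\beta$.

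Call a cube of half-side $m$ \emph{good} if $\omega$, restricted to it, has a cluster that touches all six faces and contains every open path of diameter at least $m$ in the cube. We use the coarse graining of Pisztora and Bodineau \cite{pb}, in the form stated in \cite{dgr}. For $\kappa>\kappa_c$ and $\epsilon>0$ there is an $m$ such that the cube is good with probability at least $1-\epsilon$, under every boundary condition on the concentric cube of half-side $2m$.

Fix $\epsilon$ with $8\epsilon^{1/81}<1$ and take $k\ge4m+1$. We may assume $r\ge100m$. Place cubes at mid-height in $\Pi$, with centers on a square grid of spacing $m$, at distances between $r/2$ and $r$ from the line through $a$.

If the good cubes contain no nearest-neighbor circuit around this annulus, then a path of bad cubes crosses it, with diagonal steps allowed. Such a path has at least $\ell=\lfloor r/4m\rfloor$ distinct sites. Among its first $\ell$ sites, at least $\ell/81$ have pairwise disjoint doubled cubes. By the domain Markov property, the probability that such a path exists is at most $Cr^2\,8^\ell\epsilon^{\ell/81}\le Ce^{-cr}$.

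The crossing cluster of a good cube contains a path across its overlap with any neighboring cube. This path has diameter at least $m$, so the crossing clusters of neighboring good cubes meet. A circuit of good cubes thus carries a closed open walk which follows the circuit and winds once around the line. The edges used an odd number of times by this walk realize $W$. Now (\ref{wind}) proves decay.
\end{proof}

\section{Energy moments}
Take equal couplings, and let $f_{\rm gauge}$ and $f_{\rm Ising}$ be the limits of $L^{-3}\ln Z$ for the two models. Each allowed $\eta$ comes from $2^{L^3+2}$ link configurations. The homology condition changes the sum over $\eta$ by a factor of at most 8. Comparison with the high-temperature expansion of the Ising model gives the usual duality relation
\begin{equation}
f_{\rm gauge}(\beta)=f_{\rm Ising}(\kappa)+3\beta-3\ln\cosh\kappa .
\end{equation}
Ott's theorem \cite{ott} states that $f_{\rm Ising}$ is real analytic for all $\kappa>\kappa_c$. Hence $f_{\rm gauge}$ is analytic on $(0,\beta_c)$. So are the infinite-volume energy cumulants of every order, defined as its derivatives. This theorem by itself rules out the change of slope fitted to the third cumulant in \cite{grady}. Combining it with Corollary~\ref{iso} gives more.

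\begin{corollary}
The isotropic gauge Ising model has infinitely many couplings in $(0,\beta_c)$ at which a two-replica order parameter for the layer symmetry is non-analytic while the free energy is analytic.
\end{corollary}

So the step from symmetry breaking to an energy singularity fails in this model. The reason is visible in the joint law of the replicas, which on an orbit $O$ is
\[
\PP(U)\,\PP(U')/\PP(O).
\]
Summing over $U'$ returns $\PP(U)$ for every choice of $H$. The replica has no effect on the thermodynamics of $U$, although the transition point depends on $H$. The free energy naturally attached to the overlap is the quenched one of the resampled layer. There is no reason for a hyperscaling relation to connect the overlap exponent $\nu$ to $f_{\rm gauge}$.

\section{Conclusion}
The symmetry-breaking transition observed in \cite{grady} exists for every anisotropy, and the overlap is ordered in the whole deconfined phase. For couplings $(\lambda\beta,\beta,\beta)$ with $\lambda\ge11$ the transition is strictly inside the confining phase. For $\lambda\ge80$ it is separated from boundary percolation, so the two are not related by a duality valid for general couplings.

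In the isotropic model the transition belongs to a family which depends on how the replica is resampled. Large blocks move it toward $\beta=0$, and thick slabs move it to $\beta_c$. The second limit characterizes the deconfinement point by overlaps alone. Every member of the family below $\beta_c$ occurs where the free energy is analytic.

We have not proved that $\beta_*<\beta_c$ for the original replica in the isotropic model. Nor have we proved that isotropic boundary percolation persists into the ordered phase. Both statements still rest on the simulations of \cite{grady}. We also have not shown that overlap order is monotone along a ray. The connection with the $\pm J$ model suggests that the exponents measured in \cite{grady} should be compared with those of the 2D Nishimori point, but this identification is a conjecture.

\end{document}
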